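\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\renewcommand\labelenumi{(\theenumi)}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Br{\operatorname{Br}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\bG{\mathbf G}\newcommand\bH{\mathbf H}\newcommand\bK{\mathbf K}
\newcommand\bL{\mathbf L}\newcommand\bM{\mathbf M}\newcommand\bS{\mathbf S}
\newcommand\bT{\mathbf T}\newcommand\bX{\mathbf X}
\newcommand\sR{{}^*\!R}
\newcommand\sym[1]{\mathfrak S_{#1}}
\newcommand\alt[1]{\mathfrak A_{#1}}
\newcommand\step[1]{\medskip\noindent\textbf{#1}}

\title{Cores of characters of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

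\begin{document}
\maketitle

\begin{abstract}
The $\ell$-core of a partition has a counterpart in every finite group $G$: the canonical character of an $\ell$-block, which is a character of the centraliser of a defect group $D$. We prove two theorems on how it behaves at other primes.

First, for every prime $\ell$, the degree of each irreducible character in the principal $\ell$-block divides $|G:C_G(D)|$. Second, if $\ell\ge11$ and an $\ell$-block contains a character of $p$-defect zero, then its canonical character has $p$-defect zero. For symmetric groups the latter is Olsson's theorem that the $\ell$-core of a $p$-core is a $p$-core. The proofs use the classification of finite simple groups.
\end{abstract}

\section{Introduction}

Since Navarro and Willems \cite{NW} asked when a $p$-block of a finite group can also be an $\ell$-block, much work has gone into comparing blocks for different primes. For symmetric groups this means comparing the $p$-core and the $\ell$-core of a partition, and a detailed theory is available. Olsson \cite{Ol} proved that the $\ell$-core of a $p$-core is a $p$-core. Fayers \cite{Fa1} showed that passing to the $\ell$-core never increases the $p$-weight, and in \cite{Fa2} he used Olsson's theorem in finding the smallest partitions with two prescribed cores, thereby deciding which pairs of blocks meet. Bessenrodt, Gramain and Olsson \cite{BGO} showed that the hook lengths of the core of a partition form a sub-multiset of the hook lengths of the partition.

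These results say that the $\ell$-block of a character restricts its degree at every other prime. The purpose of this paper is to show that such restrictions hold in all finite groups. If $\chi$ is an irreducible character of $G$, the product of the hook lengths is replaced by the integer $h(\chi)=|G|/\chi(1)$. If $\chi$ lies in an $\ell$-block $B$ with defect group $D$, the $\ell$-core is replaced by Brauer's canonical character $\theta$ of $C_G(D)$, which we call the \emph{core} of $B$.

Our first main result (Theorem~\ref{main}) holds for every finite group and every prime $\ell$:
\begin{center}
\emph{if $\chi$ lies in the principal $\ell$-block, then $\chi(1)$ divides $|G:C_G(D)|$.}
\end{center}
Thus, in the classical theorem that $\chi(1)$ divides $|G:Z(G)|$, the centre may be replaced by the centraliser of a Sylow $\ell$-subgroup. The $\ell$-part of this statement is Robinson's conjecture \cite{Rob} for principal blocks, proved in \cite{FLLMZ,KM}; what we add is the part at all other primes. Some cases of this were known. When $D$ centralises a Sylow $p$-subgroup, the $p$-part is one direction of the height zero conjecture for two primes of Malle and Navarro \cite{MN}. Also, $\chi$ has no zeros on $C_G(D)$, so Wilde's conjecture \cite{Wi}, of which a proof has been announced in \cite{WiP}, implies that the exponent of $C_G(D)$ divides $h(\chi)$. Our theorem gives the order of $C_G(D)$, and does not use Wilde's conjecture.

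Our second main result (Theorem~\ref{olsson}) is Olsson's theorem for arbitrary blocks of arbitrary finite groups, when $\ell\ge11$:
\begin{center}
\emph{if $\chi$ has $p$-defect zero, then so does $\theta$.}
\end{center}
Here $p$ is any other prime. For $\ell\le7$ we prove this for principal blocks and blocks with cyclic defect groups, and show that a minimal counterexample would be quasi-simple; the remaining cases are left open. We do not know whether $h(\theta)$ always divides $h(\chi)$, which would contain both theorems.

Both proofs reduce to quasi-simple groups, and the results on partitions then deal with the alternating groups. For the first theorem we treat the groups of Lie type together, bad primes included, by means of a congruence for Green functions. For the second, the main tool is a criterion for defect zero in terms of sums of conjugate characters.

\section{Blocks and cores}

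\subsection*{Elementary notation}

Throughout, $p$ and $\ell$ are distinct primes, and \emph{block} means $\ell$-block unless we say $p$-block. We write $k$ for the residue field of characteristic $\ell$, assumed algebraically closed, and $B_0(G)$ for the principal block. Standard block theory is taken from \cite{Na,Li}. We write $\omega_\chi$ for the central character of $\chi\in\Irr(G)$, and $\hat S$ for the sum of a subset $S$ of $G$.

Put $h(\chi)=|G|/\chi(1)$. If $\psi$ is an irreducible constituent of the restriction of $\chi$ to a normal subgroup, then $h(\psi)$ divides $h(\chi)$. The character $\chi$ has \emph{$p$-defect zero} if $p\nmid h(\chi)$. This holds if and only if $\chi$ vanishes on all $p$-singular elements, and it forces $O_p(G)=1$.

\subsection*{The core of a block}

Let $B$ be a block of $G$ and $(D,f)$ a maximal $B$-Brauer pair. The block $f$ of $C_G(D)$ is a \emph{root} of $B$, and has central defect group $Z(D)$. Its irreducible characters all have the same degree, and exactly one of them, $\theta$, is trivial on $Z(D)$. This is the \emph{core} of $B$, and the pair $(D,\theta)$ is unique up to conjugacy. We say that $B$ is \emph{$p$-null} if $\theta$ has $p$-defect zero.

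For the principal block, $D$ is a Sylow $\ell$-subgroup and $\theta$ is trivial. In this case $C_G(D)=Z(D)\times L$ for an $\ell'$-group $L$, which we denote by $L(G)$.

\begin{lemma}\label{nonvan}
If $\chi\in\Irr(B_0(G))$, then $\chi$ has no zeros on $C_G(D)$. Hence every prime dividing $|L(G)|$ divides $h(\chi)$.
\end{lemma}

\begin{proof}
If the class $K$ meets $C_G(D)$, then $\omega_\chi(\hat K)$ has the same image in $k$ as $|K|$, which is prime to $\ell$.
\end{proof}

\subsection*{Partitions}

If $\lambda$ is a partition of $n$ with $\ell$-core $\tau$, then the block of $\sym n$ containing $\chi^\lambda$ has $C_{\sym n}(D)=Z(D)\times\sym{|\tau|}$ and core $\chi^\tau$. We write $h(\lambda)=h(\chi^\lambda)$, the product of the hook lengths.

\begin{thm}[\cite{Ol,BGO}]\label{parts}
If $\tau$ is the $\ell$-core of $\lambda$, then $h(\tau)$ divides $h(\lambda)$. If $p$ and $\ell$ are odd, the $\ell$-bar core of a $p$-bar core is a $p$-bar core.
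\end{thm}

\subsection*{Sums of conjugate characters}

The next lemma adapts Brauer's argument that an irreducible character cannot vanish on the section of a central element of its defect group.

\begin{lemma}\label{orbit}
Suppose $\theta\in\Irr(H)$, and let $\Theta$ be the sum of the orbit of $\theta$ under a group $A$ of automorphisms of $H$. If $\Theta$ vanishes on all $p$-singular elements, then $\theta$ has $p$-defect zero.
\end{lemma}

\begin{proof}
Let $b$ be the $p$-block of $\theta$, and suppose it has positive defect. The $b$-component of $\Theta$ also vanishes on $p$-singular elements, so we may assume that $A$ stabilises $b$. Let $P$ be a Sylow $p$-subgroup of $A$, and $X=H\rtimes P$. The $p$-block of $X$ covering $b$ has a defect group $R$ with $RH=X$ and $R\cap H\ne1$. Let $\omega$ be its central character in characteristic $p$.

Choose $1\ne z\in Z(R)\cap H$, and choose $g$ in a defect class, so that $g$ is $p$-regular, $R$ is a Sylow $p$-subgroup of $C_X(g)$, and $\omega(\widehat{g^X})\ne0$. Let $K=(zg)^X$ and $N=N_X(R)$. Each of $K$ and $g^X$ meets $C_X(R)$ in a single $N$-orbit, and $Z(R)$ acts trivially on simple modules for $C_X(R)$ in characteristic $p$. Computing $\omega$ through the Brauer homomorphism therefore gives
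\[
\omega(\hat K)=|C_N(g):C_N(zg)|\,\omega(\widehat{g^X})\ne0.
\]
Now $zg\in H$, and $R$ centralises $zg$, so $K$ is a $P$-stable conjugacy class of $H$. Let $y$ be the sum of the distinct $A$-conjugates of $\hat K$. Their number is prime to $p$, and the central character of $b$ takes the value $\omega(\hat K)$ on each of them. So $\omega_\theta(y)\ne0$. As $y$ is $A$-invariant, $\Theta(y)=\Theta(1)\omega_\theta(y)\ne0$. But $y$ is a sum of $p$-singular elements, a contradiction.
\end{proof}

\subsection*{Cyclic defect groups}

\begin{lemma}\label{cyclic}
Suppose $B$ has a cyclic defect group $D$, and $\chi\in\Irr(B)$.
\begin{enumerate}
\item If $B$ is principal, then $\chi(1)$ divides $|G:C_G(D)|$.
\item If $\chi$ has $p$-defect zero, then $B$ is $p$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $D=\langle u\rangle\ne1$. Let $\chi^+=\chi$ if $\chi$ is non-exceptional. Otherwise let $\chi^+$ be the sum of the exceptional characters, which all have degree $\chi(1)$. By Dade's character formulae \cite{Da}, there is a sign such that $\chi^+(ug)=\pm\Theta(g)$ for all $\ell$-regular $g\in C_G(D)$, where $\Theta$ is the sum of the $N_G(D)$-orbit of the core.

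In (1) we have $\Theta=1$. Adding the values at $\widehat{u^G}$ of the central characters of the constituents of $\chi^+$ shows that $|G:C_G(D)|/\chi(1)$ is an algebraic integer. In (2), $\Theta$ vanishes on the $p$-singular $\ell$-regular elements. Since $\Theta$ is a sum of characters of $C_G(D)/D$ of $\ell$-defect zero, it vanishes on all $p$-singular elements, and Lemma~\ref{orbit} applies.
\end{proof}

\section{Groups of Lie type}\label{lie}

In this section $\bG$ is a connected reductive group in characteristic $r\ne\ell$ with a Steinberg map $F$. We write $P_{\bG}(x)$ for its order polynomial, so that $|\bG^F|=P_{\bG}(q)$. For the Suzuki and Ree groups $q$ is an odd power of $\sqrt r$, and the polynomials and constants below lie in $\mathbb Z[\sqrt r][x]$; this makes no difference to divisibility between rational integers. We use Deligne--Lusztig theory as in \cite{DM,GM}. In particular, if $\bM$ is an $F$-stable Levi subgroup and $g\in\bM^F$ has semisimple part $g_s$, then
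\begin{equation}\label{curtis}
\chi(g)=(\sR_{\bM}^{\bG}\chi)(g)\qquad\text{whenever }C^\circ_{\bG}(g_s)\le\bM.
\end{equation}

\subsection*{Hook polynomials}

Suppose $\psi$ is a unipotent character of $\bK^F$, with $\bK$ connected reductive. Lusztig's degree formulae give $h(\psi)=n_\psi f_\psi(q)$, where $n_\psi$ is an integral constant and $f_\psi$ is a monic divisor of $P_{\bK}$.

\begin{lemma}\label{hookpoly}
If $\bM$ is an $F$-stable Levi subgroup of $\bK$ and $\sR_{\bM}^{\bK}\psi=m1_{\bM^F}$ with $m\ne0$, then $P_{\bM}$ divides $f_\psi$. In particular this holds when $\bM$ is a maximal torus and $\langle\psi,R_{\bM}^{\bK}1\rangle\ne0$.
\end{lemma}

\begin{proof}
Unipotent degrees and Lusztig restriction of unipotent characters are generic \cite[\S1]{BMM}. So we may replace $F$ and $q$ by $F^j$ and $q^j$, for any $j$ congruent to $1$ modulo a suitable integer, without changing $m$, $n_\psi$, $f_\psi$ or $P_{\bM}$. For large $j$ there is $y\in Z^\circ(\bM)^{F^j}$ with $C_{\bK}^\circ(y)=\bM$, and then $\psi(y)=m$ by \eqref{curtis}. Integrality of the central character on the class of $y$ shows that $mn_\psi f_\psi(q^j)/P_{\bM}(q^j)$ is an integer. This holds for infinitely many $j$, so $f_\psi/P_{\bM}$ is a polynomial.
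\end{proof}

Now take any $\chi\in\Irr(\bG^F)$, in the Lusztig series of $s\in\bG^{*F}$. Let $\bK=C^\circ_{\bG^*}(s)$, and let $\psi$ be an irreducible constituent of the restriction to $\bK^F$ of the Jordan correspondent of $\chi$. The Jordan decomposition \cite[\S2.6]{GM} has the following properties.
\begin{itemize}
\item[(J1)] $h(\psi)$ divides $h(\chi)$.
\item[(J2)] If $\langle\chi,R_{\bT}^{\bG}\xi\rangle\ne0$ for a maximal torus $\bT$ and $\xi\in\Irr(\bT^F)$, then $\bK$ has an $F$-stable maximal torus $\bT^*$ with $P_{\bT^*}=P_{\bT}$ and $\langle\psi,R_{\bT^*}^{\bK}1\rangle\ne0$.
\end{itemize}

\subsection*{Tori and the principal block}

For the rest of this section $D$ is a Sylow $\ell$-subgroup of $\bG^F$ and $\chi\in\Irr(B_0(\bG^F))$.

\begin{propn}\label{green}
If $\bM$ is an $F$-stable Levi subgroup containing $D$, then $\langle\chi,R_{\bT}^{\bG}\xi\rangle\ne0$ for some $F$-stable maximal torus $\bT$ of $\bM$ and some $\xi\in\Irr(\bT^F)$.
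\end{propn}

\begin{proof}
Let $\gamma$ be the class function equal to $R_{\bM}^{\bG}1$ on unipotent elements and zero elsewhere. It takes integer values. Let $W$ be the Weyl group of $\bM$, and $\bT_w$ a maximal torus of $\bM$ of type $w$. The trivial character of $\bM^F$ is the average of the $R_{\bT_w}^{\bM}1$. Also, the average of $R_{\bT}^{\bG}\xi$ over all $\xi$ is the Green function of $\bT$, extended by zero. Hence
\[
\gamma=\frac1{|W|}\sum_{w\in W}\frac1{|\bT_w^F|}\sum_{\xi\in\Irr(\bT_w^F)}R_{\bT_w}^{\bG}\xi.
\]
Since $\bM$ has $|\bM^F|_r^2$ maximal tori stable under $F$, this gives
\[
\sum_{g\in\bG^F}\gamma(g)=\frac{|\bG^F|}{|W|}\sum_{w\in W}\frac1{|\bT_w^F|}=|\bG^F:\bM^F|\,|\bM^F|_r^2,
\]
which is prime to $\ell$. So the central character of the principal block is non-zero on the element $\sum\gamma(g)g$ of $Z(\mathbb Z\bG^F)$. Therefore $\langle\chi,\gamma\rangle\ne0$, and the result follows.
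\end{proof}

\subsection*{The centraliser of a Sylow subgroup}

Put $\bH=C_{\bG}^\circ(D)$. The following is well known.

\begin{lemma}\label{conn}
$\bH$ is reductive, and $L(\bG^F)\le\bH^F$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an automorphism of order $\ell$ of a connected reductive group $\bX$ in characteristic $r$. By Steinberg's theorems, $(\bX^\sigma)^\circ$ is reductive, and $\bX^\sigma$ is connected if $\bX$ is simply connected. If $\bX$ is a torus, the norm map shows that $\bX^\sigma/(\bX^\sigma)^\circ$ is killed by $\ell$. In general, lift $\sigma$ to $Z^\circ(\bX)\times\bX_{\mathrm{sc}}$. The cokernel on fixed points embeds in a group $H^1(\langle\sigma\rangle,-)$, so $\bX^\sigma/(\bX^\sigma)^\circ$ is an $\ell$-group. By induction along a composition series of $D$, the group $\bH$ is reductive and $C_{\bG}(D)/\bH$ is an $\ell$-group.
\end{proof}

\begin{propn}\label{liemain}
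Suppose $\bG$ is simple and simply connected, and $\bG^F$ is quasi-simple of order divisible by $\ell$. Then $|L(\bG^F)|$ divides $h(\chi)$.
\end{propn}

\begin{proof}
First we deal with the $r'$-part. Let $\Phi\ne x$ be an irreducible factor of $P_{\bH}$, of multiplicity $a$. By the generic Sylow theorem \cite{BM}, $\bH$ has an $F$-stable torus $\bS$ with $P_{\bS}=\Phi^a$. The Levi subgroup $C_{\bG}(\bS)$ contains $D$, and all its maximal tori contain $\bS$. So Proposition~\ref{green}, (J2) and Lemma~\ref{hookpoly} show that $\Phi^a$ divides $f_\psi$. This holds for every $\Phi$, so $|\bH^F|_{r'}$ divides $h(\chi)$ by (J1).

It remains to consider the $r$-part. If the Steinberg character lies in $B_0(\bG^F)$, then $r\nmid|L(\bG^F)|$ by Lemma~\ref{nonvan}. This is always so for the Suzuki and Ree groups \cite{Hi}. For the other groups, let $e$ be the order of $q$ modulo $\ell$ (modulo $4$ if $\ell=2$). The Steinberg character lies in the principal block whenever $e$ is a regular number \cite{BLP}. The numbers $1$ and $2$ are always regular, and $4$ is regular for $E_8$. So we may assume that $e\ge3$ and that $\ell\ge5$ is good for $\bG$; in particular $\ell\nmid|Z(\bG)^F|$.

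Let $\bM$ be the centraliser of a Sylow $\Phi_e$-torus. Then $\bM=C_{\bG}^\circ(Z(\bM)^F_\ell)$ by \cite[Proposition 13.19]{CE}, so after conjugating $D$ we have $\bH\le\bM$. The principal block corresponds to the $e$-cuspidal pair $(\bM,1)$. By \cite[Theorem 4.4]{CE94}, we can write $\chi=\pm R_{\bK}^{\bG}(\nu\psi)$, where $\bK$ is now a Levi subgroup of $\bG$, $\nu$ is linear, and $\psi$ is a unipotent character in the $e$-Harish-Chandra series of an $e$-cuspidal pair $(\bM_1,1)$ of $\bK$ with $[\bM_1,\bM_1]$ conjugate to $[\bM,\bM]$. By \cite[Theorem 3.2]{BMM}, $\sR_{\bM_1}^{\bK}\psi$ is a non-zero multiple of the trivial character. Lemma~\ref{hookpoly} shows that $|\bM_1^F|_r=|\bM^F|_r$ divides $h(\psi)$, and hence $h(\chi)$. Lemma~\ref{conn} completes the proof.
\end{proof}

\section{The principal block}

\begin{thm}\label{main}
Suppose $G$ is a finite group, $\ell$ is a prime and $D$ is a Sylow $\ell$-subgroup of $G$. Then $\chi(1)$ divides $|G:C_G(D)|$ for every $\chi\in\Irr(B_0(G))$.
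\end{thm}

Robinson's conjecture, whose proof was completed in \cite{KM}, states that $h(\chi)_\ell\ge|Z(D)|$ for every character in a block with defect group $D$. So we must show that $|L|$ divides $h(\chi)$, where $L=L(G)$. Suppose $G$ and $\chi$ are a counterexample with $|G|$ minimal.

If $Z$ is a central $\ell$-subgroup of a group $X$, then $L(X)\cong L(X/Z)$, because an $\ell'$-element centralising a Sylow $\ell$-subgroup modulo $Z$ centralises it. We use this without further comment.

\subsection*{Reduction to quasi-simple groups}

The reduction follows the usual pattern for principal blocks, as in \cite{MN}.

\begin{lemma}\label{red1}
$G$ is quasi-simple, and $O_{\ell'}(G)=1$.
\end{lemma}

\begin{proof}
The subgroup $O=O_{\ell'}(G)$ lies in the kernel of $\chi$, and $\chi$ lies in $B_0(G/O)$. Passing to $G/O$ divides $h(\chi)$ by $|O|$, and $LO/O\le L(G/O)$. So $O=1$.

Suppose $L\le N\trianglelefteq G$. Then $L$ centralises the Sylow subgroup $D\cap N$ of $N$, and the constituents of $\chi_N$ lie in $B_0(N)$. So $N=G$ by minimality. For any $N\trianglelefteq G$ the subgroup $NC_G(D\cap N)$ is normal by the Frattini argument, and hence
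\begin{equation}\label{frat}
G=NC_G(D\cap N)\qquad\text{for all }N\trianglelefteq G.
\end{equation}

Suppose $N\trianglelefteq G$ has prime index $m$. Then $G=NL$, so $m\ne\ell$ and $G=NC_G(D)$. In this situation restriction is a bijection $\Irr(B_0(G))\to\Irr(B_0(N))$, by Alperin's theorem \cite{Al}. So $h(\chi)=mh(\chi_N)$ and $|L|=m|L(N)|$, contradicting minimality. Thus $G$ is perfect.

By \eqref{frat} the quotient $G/C_G(O_\ell(G))$ is an $\ell$-group, so $O_\ell(G)$ is central. Hence $F^*(G)=Z(G)E(G)$. Each component contains a non-central element of $D\cap E(G)$, and so is normal by \eqref{frat}. By Schreier's conjecture $G/F^*(G)$ is solvable, and hence trivial. So $G$ is the quotient of the direct product of its components by a central $\ell$-subgroup. Both $|L|$ and $h(\chi)_{\ell'}$ are multiplicative over this product, so there is only one component.
\end{proof}

\subsection*{Quasi-simple groups}

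\begin{proof}[Proof of Theorem~\ref{main}]
Let $S=G/Z(G)$, so that $L\cong L(S)$.

Suppose $S=\alt n$. If $\ell=2$, or if $\ell=3$ and $n\in\{6,7\}$, then $L=1$. Otherwise $G=\alt n$ and $L=\alt m$, where $m$ is the remainder of $n$ modulo $\ell$. Now $\chi$ lies below some $\chi^\lambda$ where $\lambda$ has $\ell$-core $(m)$, and $h(\chi)$ is $h(\lambda)$ or $h(\lambda)/2$. By Theorem~\ref{parts}, $m!$ divides $h(\lambda)$, which suffices.

Suppose $S$ is of Lie type in characteristic $r$, and is not the Tits group. If $r=\ell$ then $L=1$. If $r\ne\ell$, then $G=\bG^F/Z$ for a simply connected group $\bG$ and a central subgroup $Z$, since the exceptional part of the Schur multiplier is an $r$-group. Inflation to $\bG^F$ multiplies both $|L|$ and $h(\chi)_{\ell'}$ by $|Z|_{\ell'}$, so Proposition~\ref{liemain} applies.

Finally suppose $S$ is sporadic or the Tits group. By Lemma~\ref{cyclic}, $D$ is not cyclic. From the centralisers of elements of prime order \cite{Atlas}, \cite[Table 5.3]{GLS}, we then have $|L|\le2$ except in two cases:
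\begin{itemize}
\item $G=\mathit{Fi}_{24}'$ and $\ell=5$, where an element of order $5$ has centraliser $5\times\alt9$, and $L\cong\alt4$;
\item $G$ is the Baby Monster and $\ell=7$, where an element of order $7$ has centraliser $7\times2.L_3(4).2$, and $|L|=4$.
\end{itemize}
By Lemma~\ref{nonvan}, we can only have a counterexample in one of these two cases, with $h(\chi)_2=2$. By a theorem of Brauer, $\chi$ then lies in a $2$-block of defect one. Neither group has such a block \cite{La}.
\end{proof}

We obtain a necessary condition for two blocks to meet.

\begin{cory}
If a $p$-block with defect group $P$ has a character of height $a$ in the principal $\ell$-block, then $|P|\ge p^a|C_G(D)|_p$.
\end{cory}

\begin{eg}
Take $G=\sym8$ and $\ell=5$. The principal block consists of the characters labelled by $(8)$, $(4^2)$, $(3^2,1^2)$, $(3,2,1^3)$ and $(3,1^5)$, of degrees $1$, $14$, $56$, $64$ and $21$. Their least common multiple is $1344=|G:C_G(D)|$. So Theorem~\ref{main} is sharp here, and $C_G(D)$ cannot be replaced by $N_G(D)$.
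\end{eg}

\section{Characters of defect zero}

\begin{thm}\label{olsson}
Suppose $\ell\ge11$. If an $\ell$-block of a finite group contains a character of $p$-defect zero, then its core has $p$-defect zero.
\end{thm}

The assumption $\ell\ge11$ is not used until we reach quasi-simple groups.

\subsection*{Comparing cores}

\begin{lemma}\label{compare}
Let $B$ be a block of $G$. In each of the following cases, $B$ is $p$-null if and only if $B'$ is.
\begin{enumerate}
\item $V$ is a normal $\ell$-subgroup, $G/C_G(V)$ is an $\ell$-group, and $B'$ is the block of $G/V$ dominated by $B$.
\item $Z$ is a central $p'$-subgroup and $B'$ is a block of $G/Z$ dominated by $B$.
\item $B$ covers a block $b$ of a normal subgroup, and $B'$ is its Fong--Reynolds correspondent in the stabiliser $G_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $B'$ has defect group $D/V$. The preimage of $C_{G/V}(D/V)$ contains $C_G(D)$ as a normal subgroup of $\ell$-power index, and the core of $B'$ lies over a character in a root of $B$. So the two cores have the same value of $h$ up to a power of $\ell$. In (2) we may therefore assume that $\ell\nmid|Z|$. Then $C_{G/Z}(DZ/Z)=C_G(D)/Z$, and the cores agree.

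In (3), $B$ and $B'$ have a common defect group $D$. The idempotent $e'$ of $B'$ satisfies $e'ge'=0$ for $g\notin G_b$, so $\Br_D(e')g\Br_D(e')=0$ for $g\in C_G(D)\setminus G_b$. Hence the core of $B'$ induces irreducibly to the core of $B$, and this preserves $h$.
\end{proof}

\begin{lemma}\label{pairs}
If $(U,c)$ is a $B$-Brauer pair and $c$ is $p$-null, then $B$ is $p$-null.
\end{lemma}

\begin{proof}
Let $E$ be a defect group of $c$, and $V=UE$. A root $f$ of $c$ gives a $B$-Brauer pair $(V,f)$ such that $f$ has defect group $Z(V)$ and its characters have $p$-defect zero. If this pair is not maximal, choose $(V,f)\trianglelefteq(W,f')$ with $|W:V|=\ell$. It is enough to show that $(W,f')$ has the same two properties.

Put $X=WC_G(V)$. The block of $X$ covering $f$ has defect group $W$ and root $f'$. The block of $X/V$ which it dominates has a defect group of order $\ell$. It contains a character lying over the core of $f$, and this character has $p$-defect zero because $X/C_G(V)$ is an $\ell$-group. Now apply Lemmas~\ref{cyclic} and~\ref{compare}(1).
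\end{proof}

\subsection*{Reduction to quasi-simple groups}

Suppose $\chi\in\Irr(B)$ has $p$-defect zero but $B$ is not $p$-null. Choose such an example with $|G:Z(G)|$ minimal, and subject to this with $|G|$ minimal. In particular no proper subgroup of $G$ is a counterexample. A defect group $D$ of $B$ is not central, since otherwise $B$ would be its own root.

\begin{propn}\label{red2}
For any $\ell$, the group $G$ is quasi-simple.
\end{propn}

\begin{proof}
By Lemma~\ref{compare}(3) and minimality, each block $b$ of a normal subgroup $N$ covered by $B$ is $G$-stable. So $E=D\cap N$ is a defect group of $b$. Let $f$ be a root of $b$ in $C=C_N(E)$, with core $\eta$, and let $K$ be the stabiliser of $f$ in $C_G(E)$.

\step{Step 1. If $N\ne G$, then $K\not\le N$.}
The block $b$ is $p$-null by minimality, so $\eta$ has $p$-defect zero. As an $(N,N)$-bimodule, $b$ is a direct summand of $B$. Applying the Brauer construction shows that there is a $B$-Brauer pair $(E,c)$ with $c$ covering $f$. Let $f_1$ be the Fong--Reynolds correspondent of $c$ in $K$. By Lemmas~\ref{compare}(3) and~\ref{pairs}, $f_1$ is not $p$-null. If $K\le N$ then $K=C$ and $f_1=f$, a contradiction.

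\step{Step 2. $G$ is perfect.}
Suppose $|G:N|$ is prime. By Step 1, $G=NK$ and $|K:C|=|G:N|$. If this prime is not $p$, then a character of $f_1$ lying over $\eta$ has $p$-defect zero, and its block in $K/Z(E)$ has a defect group of order at most $\ell$. So $f_1$ is $p$-null by Lemmas~\ref{cyclic} and~\ref{compare}(1), which we have seen is false.

So $|G:N|=p$. Then $\eta$ has $p$ extensions to $K$. They lie in distinct blocks, and none has $p$-defect zero. The group $N_N(E,f)$ centralises $K/C$, so it permutes these extensions either trivially or transitively. Their sum $\eta^K$ vanishes on $p$-singular elements, so Lemma~\ref{orbit} rules out a transitive action. Hence each extension is fixed by $N_G(E,f)=N_N(E,f)K$. The extensions therefore give $p$ non-conjugate Brauer pairs of $G$ with subgroup $E$, belonging to blocks which cover $b$. These pairs are maximal because $\ell\nmid|G:N|$, so $p$ different blocks cover $b$. But $\chi$ has $p$-defect zero, so it is induced from $N$, and then $B$ is the only block covering $b$. This is a contradiction.

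\step{Step 3. Either $G$ is quasi-simple, or $D\cap F^*(G)$ is central in $G$.}
For any $N\trianglelefteq G$, the subgroup $N_1=NC_G(D\cap N)$ is normal by the Frattini argument, and contains $C_G(D\cap N_1)$. By Step 1 it equals $G$. So \eqref{frat} holds, and as in Lemma~\ref{red1} the subgroup $V=O_\ell(G)$ is central. If $D\cap X\le Z(X)$ for every component $X$, then $D\cap F^*(G)=V$.

Suppose instead that $D\cap X\not\le Z(X)$. Then $X\trianglelefteq G$ by \eqref{frat}, and $G=XC_G(X)$ by Schreier's conjecture. So $G$ is a quotient of $X\times C_G(X)$ by a central subgroup, whose order is prime to $p$ because $O_p(G)=1$. The core of a block of a direct product is the product of the cores. By Lemma~\ref{compare}(2) and minimality, $G=X$.

\step{Step 4. The second alternative is impossible.}
Take $N=F^*(G)$, and suppose $D\cap N=V$. Then $Z(G)<N<G$. The characters of $b$ are distinguished by their restrictions to $V$, so the constituent $\psi$ of $\chi_N$ is $G$-invariant. If $P/N$ is a Sylow $p$-subgroup of $G/N$, then a character of height zero in the $p$-block of $P$ over $\psi$ has degree with $p$-part $|N|_p=\psi(1)_p$, and so extends $\psi$. Hence the Clifford class of $\psi$ has order prime to $p$.

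So there are a central extension $\hat G$ of $G/N$ by a cyclic $p'$-group $Z$, and $\rho\in\Irr(\hat G)$, such that $\chi$ is the product of $\rho$ and a projective extension of $\psi$. Since $h(\rho)=|Z|h(\chi)/h(\psi)$, the character $\rho$ has $p$-defect zero. Its block is $p$-null, because $|\hat G:Z(\hat G)|<|G:Z(G)|$. Let $A$ be the block algebra of $k[\hat G/O_\ell(Z)]$ which it dominates. Then the core $\theta_2$ of $A$ has $p$-defect zero.

Use bars for images modulo $V$. The block algebra $\bar b$ over $k$ is a matrix algebra. Fong's second reduction gives an isomorphism $\bar B\cong\bar b\otimes A$ of $\bar D$-algebras, in which $\bar D\cong DN/N$ is identified with a defect group of $A$. All three algebras have $\bar D$-stable bases, so the Brauer construction gives
\[
\bar B(\bar D)\cong\bar b(\bar D)\otimes A(\bar D).
\]
Comparing dimensions of simple modules, we get $\theta(1)=\theta_1(1)\theta_2(1)$, where $\theta$ is the core of $\bar B$ and $\theta_1$ is the core of the block of $\bar D\bar N$ covering $\bar b$. The characters of $b$ all have the same degree, so this last block contains a character of $p$-defect zero. Since $DN\ne G$, minimality shows that $\theta_1$ has $p$-defect zero.

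Finally, $D$ is a defect group of the unique block of $DN$ covering $b$. By the Frattini argument $N_G(D)$ maps onto $N_{G/N}(DN/N)$, and since $\bar D\cap\bar N=1$ we obtain
\[
|C_{\bar G}(\bar D)|=|C_{\bar N}(\bar D)|\,|C_{G/N}(DN/N)|.
\]
Thus $h(\theta)_p=h(\theta_1)_p\,h(\theta_2)_p=1$, and $B$ is $p$-null by Lemma~\ref{compare}(1), a contradiction.
\end{proof}

\subsection*{Quasi-simple groups}

We need the following results of Rossi \cite[Theorem A and Corollary 4.11]{Ros}. Say that a character $\chi$ of $\bG^F$ lies \emph{above} $(\bL,\lambda)$ if it is a constituent of $R_{\bL}^{\bG}\lambda$.

\begin{thm}\label{rossi}
Suppose $\bG$ is simple and simply connected, $F$ is a Frobenius map for $\mathbb F_q$, and $\bG^F$ is not ${}^2E_6(2)$, $E_7(2)$ or $E_8(2)$. Suppose $\ell\ge7$ does not divide $q|Z(\bG)^F|$, and let $e$ be the order of $q$ modulo $\ell$. Then each $\chi\in\Irr(\bG^F)$ lies above an $e$-cuspidal pair $(\bL,\lambda)$, unique up to conjugacy, and the block of $\lambda$ induces to the block of $\chi$. The same holds in each $e$-split Levi subgroup $\bM$. If $\chi$ lies above $(\bM,\mu)$, then it lies above the $e$-cuspidal pair of $\mu$.
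\end{thm}

The Mackey formula holds for these groups, so Lusztig restriction does not depend on the choice of parabolic subgroup \cite[\S3.3]{GM}.

\begin{proof}[Proof of Theorem~\ref{olsson}]
Keep the minimal counterexample above, with $\ell\ge11$, and let $\theta$ be the core of $B$. Then $S=G/Z(G)$ is simple, $p\nmid|Z(G)|$, and $D$ is not cyclic. Moreover $p$ divides $|C_G(D)|$, since otherwise $B$ would be $p$-null.

\step{Case 1. $S$ is alternating.}
Suppose $\chi$ is trivial on $Z(G)$. We may assume $G=\alt n$, with $\chi$ below $\chi^\lambda$. Then $\theta$ is a constituent of the restriction of $\chi^\tau$ to $\alt{|\tau|}$, where $\tau$ is the $\ell$-core of $\lambda$. Theorem~\ref{parts} gives the result unless $p=2$ and $h(\tau)_2=h(\lambda)_2=2$. In that case $\tau$ is not self-conjugate, since the even hook lengths of a self-conjugate partition occur in pairs. So $h(\theta)_2=h(\tau)_2/2=1$.

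If $\chi$ is a spin character, then $p$ is odd and $\chi$ is labelled by a $p$-bar core. By \cite{Ca}, $\theta$ is a spin character of the double cover of $\alt{|\tau|}$ labelled by its $\ell$-bar core $\tau$. Again Theorem~\ref{parts} applies.

\step{Case 2. $S$ is sporadic, a Suzuki or Ree group, the Tits group, ${}^2E_6(2)$, $E_7(2)$, $E_8(2)$, or of Lie type with an exceptional Schur multiplier.}
Apart from ${}^2F_4(q^2)$ with $q^2>2$, the only such groups with a non-cyclic Sylow $\ell$-subgroup are $J_4$ (for $\ell=11$), the Monster (for $\ell=11,13$) and $E_8(2)$ (for $\ell=11,13,17,31$). In the first two, no non-trivial $\ell'$-element has centraliser of order divisible by $\ell^2$ \cite{Atlas}. In $E_8(2)$ the Sylow subgroup is a self-centralising torus of order $\ell^2$. So $C_G(D)$ is an $\ell$-group, a contradiction.

In ${}^2F_4(q^2)$ the centraliser of a non-cyclic $\ell$-subgroup is a maximal torus $T$ containing a Sylow $\ell$-subgroup \cite{Ma}. So $D$ is a Sylow subgroup and $\theta$ is a linear character of $T$. For any union $Y$ of classes of elements of order $p$, we have $\omega_\chi(\hat Y)=0$, so $\sum_{y\in Y\cap T}\theta(y)$ is zero in $k$. If $\theta$ is non-trivial on some element of order $p$, take $Y$ to consist of all elements of order $p$; the sum is then $-1$. Otherwise take $Y$ to be one class meeting $T$; the sum is then $|Y\cap T|\equiv|Y|\not\equiv0\pmod\ell$. Both are contradictions.

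\medskip
In the remaining cases $G$ is a central quotient of $\bG^F$, where $\bG$ is simple and simply connected in characteristic $r$, and $F$ is a Frobenius map. If $r=\ell$ then $D$ is a Sylow subgroup and $C_G(D)=Z(D)Z(G)$, which is impossible. So $r\ne\ell$. By Lemma~\ref{compare}(2) we may replace $G$ by $\bG^F/Z_0$, where $Z_0=O_p(Z(\bG^F))$; this does not change $|G:Z(G)|$. We regard $\chi$ as a character of $\bG^F$. If $p=r$, it is the Steinberg character.

\step{Case 3. $\bG^F$ is not $\SL_n(\epsilon q)$ with $\ell\mid q-\epsilon$.}
Here $\epsilon=\pm1$, and a negative parameter denotes a unitary group. Theorem~\ref{rossi} applies, so let $(\bL,\lambda)$ be the $e$-cuspidal pair of $\chi$.

We claim that $\bL\ne\bG$. Take $1\ne u\in Z(D)$. By Brauer's argument recalled in Lemma~\ref{orbit}, $\chi(ug)\ne0$ for some $\ell$-regular $g$ centralising $u$. Under our assumption, $C_{\bG}(u)$ lies in a proper $e$-split Levi subgroup \cite[Theorem 22.2]{CE}. So $\chi$ is not $e$-cuspidal, by \eqref{curtis}.

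If $\mu$ is a constituent of $\sR_{\bL}^{\bG}\chi$, then the $e$-cuspidal pair of $\mu$ is conjugate to $(\bL,\lambda)$. So this pair is $(\bL,\mu)$ itself. As $\sR_{\bL}^{\bG}\chi$ is invariant under $N_{\bG}(\bL)^F$, it is a non-zero multiple of the sum of the orbit of $\lambda$. Viewed on $\bL^F/Z_0$, it vanishes on $p$-singular elements. For $p\ne r$ this is because the character formula expresses its value at $g$ through values of $\chi$ at elements with the same semisimple part as $g$. For $p=r$ it is because $\sR_{\bL}^{\bG}\chi$ is the Steinberg character up to sign.

By Lemma~\ref{orbit}, $\lambda$ has $p$-defect zero in $\bL^F/Z_0$. Its block $c$ is $p$-null by minimality. With $V=Z(\bL)^F_\ell$ we have $C_{\bG^F}(V)=\bL^F$ by \cite[Proposition 13.19]{CE}, and $c$ induces to $B$. So $(V,c)$ is a $B$-Brauer pair, contradicting Lemma~\ref{pairs}.

\step{Case 4. $\bG^F=\SL_n(\epsilon q)$ with $\ell\mid q-\epsilon$.}
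The Steinberg character lies in the principal block, so Lemma~\ref{nonvan} shows that $p\ne r$. Put $Q=\epsilon q$ and $\tilde G=\GL_n(Q)$, identified with its dual. Let $\tilde\chi\in\Irr(\tilde G)$ lie over $\chi$, in a block $\tilde B$ and in the Lusztig series of $st$, where $s$ is an $\ell'$-element and $t$ is an $\ell$-element commuting with $s$. Write $C_{\tilde G}(s)=\prod_i\GL_{m_i}(Q^{d_i})$.

Since $\ell\mid Q-1$, the description of the blocks and Brauer pairs of $\tilde G$ in \cite{FS,Br} gives the following. Any Sylow $\ell$-subgroup $\tilde D$ of $C_{\tilde G}(s)$ is a defect group of $\tilde B$. If $U\le\tilde D$ and the algebraic centraliser of $\langle s,U\rangle$ is a torus $\bS$, then there is a $\tilde B$-Brauer pair $(U,\tilde c)$ such that $\tilde c$ contains an irreducible Deligne--Lusztig character $\pm R_{\bS}\xi$ of $C_{\tilde G}(U)$.

Choose $\tilde D$ to contain $t$, and choose coordinates in which it is the standard Sylow subgroup of monomial matrices in each factor. After conjugating $\chi$ we may take $D=\tilde D\cap\bG^F$. In each factor, the diagonal $\ell$-elements of determinant $1$ separate the coordinates. So the centraliser $\bS$ of $\langle s,D\rangle$ consists of the diagonal matrices which are constant on the orbits of $\tilde D$ on coordinates. Thus $\bS$ is a torus, and it centralises $\tilde D$. Take $U=D$ above, and put $\tilde\theta=\pm R_{\bS}\xi$.

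Write $C_{\tilde G}(st)=\prod_j\GL_{n_j}(Q^{e_j})$. Decomposing each eigenspace of $\bS$ under $t$, we see that $\bS^F$ lies in a diagonal subgroup $T=\prod_j\GL_1(Q^{e_j})^{n_j}$ of this group. By the hook formula for unipotent degrees, $|T|$ divides $h(\psi)$ for every unipotent character $\psi$ of $C_{\tilde G}(st)$. Factoring out $Z(\tilde G)$ and using (J1), we find that $|T\cap\bG^F|=|T|/|Q-1|$ divides $|\bG^F|/\chi(1)$. So $Z_0$ is the Sylow $p$-subgroup of $\bS^F\cap\bG^F$.

Now $\tilde\theta$ vanishes on every element whose semisimple part is not conjugate into $\bS^F$. Its restriction to $C_{\bG^F}(D)$ is a multiple of the sum of an orbit of irreducible characters, each lying in a root of a $\tilde G$-conjugate of $B$. These characters are trivial on $Z_0$, and their sum vanishes on the $p$-singular elements of $C_{\bG^F}(D)/Z_0$. By Lemma~\ref{orbit} they have $p$-defect zero in this quotient. So a conjugate of $B$, and hence $B$ itself, is $p$-null. This contradiction completes the proof.
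\end{proof}

\end{document}
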